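\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\T{\mathcal T}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\fp{\mathfrak p}
\def\inv{^{-1}}
\def\ket#1{|#1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On the optimal triangularity of Jucys--Murphy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Jucys--Murphy elements of the BMW and Brauer algebras act on integral cell modules triangularly with respect to a Bruhat order on up--down tableaux. This order is in general strictly smaller than dominance order, and no smaller order will do. An optimal order of this kind exists in every generically semisimple, strongly coherent tower of cellular algebras.
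\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Goodman and Graber \cite{GG} defined Jucys--Murphy (JM) elements in strongly coherent towers of cellular algebras and showed how to lift them through the Jones basic construction. The outcome is a triangularity theorem: each cell module has a basis over the ground ring, indexed by paths on the branching diagram, on which the JM elements act by
\begin{equation}\label{eq:main}
L_k\, b_\fs=\kappa(k,\fs)\, b_\fs+\sum_{\ft>\fs} r_\ft\, b_\ft .
\end{equation}
Their order is the reverse lexicographic order, and they point out that their method does not reach dominance order \cite[Remark 3.8]{GG}. Bowman, Enyang and Goodman \cite{BEG} later obtained dominance order for a class of towers that includes the BMW and Brauer algebras. This paper goes below dominance order and finds where the improvement has to stop.

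We begin in the generality of \cite{GG}. Among the orders contained in the reverse lexicographic order for which \eqref{eq:main} can be achieved, simultaneously for the whole Gelfand--Zeitlin algebra, there is a smallest one, and it is achieved by path bases (Theorem \ref{thm:general}). It need not be contained in dominance order.

Our main result, Theorem \ref{thm:main}, identifies this order for the BMW and Brauer algebras. Given an up--down tableau, choose columns $i\le j$ and an interval of consecutive diagrams. In every diagram of the interval, move a box from column $i$ to column $j$; or else, in every diagram of the interval, delete a box from column $i$ and a box from column $j$. If the result is again an up--down tableau, declare it to be at least as large as the original. We call the order so generated the \emph{Bruhat order}. We construct path bases for which \eqref{eq:main} holds with the Bruhat order, over every ground ring. Over the generic ground rings, we show that no basis satisfies \eqref{eq:main} with a smaller order. The Bruhat order is in general strictly smaller than dominance order, and it cannot be defined by comparing two paths one level at a time (Section \ref{sec:examples}).

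Theorem \ref{thm:general} also applies to the cyclotomic algebras treated in \cite{GG}, but we do not identify the optimal order for them.

\subsection{Antecedents and sources of the method}
Triangularity for the BMW and Brauer algebras goes back to Enyang \cite{En}. The strongest earlier result that we know is that of \cite{BEG}, which concerns the Murphy type bases of Enyang and Goodman \cite{EG}. Its proof uses the cell ideals at each level separately, and so produces an order defined level by level. For Hecke algebras, dominance triangularity is classical \cite[Chapter 3]{Ma}, and Armon and Halverson \cite{AH} have computed the transition matrix between the natural and seminormal bases.

On standard tableaux, our order is the Bruhat order of Bj\"orner and Wachs \cite{BW}; see also \cite{KST}. The moves that generate it are type $C$ versions of those used for $\mathfrak{gl}(m|n)$ by Brundan \cite{Br} and by Cheng, Lam and Wang \cite[Section 2.3]{CLW}. The latter authors noticed that such moves may fail to generate the order given by partial sums, and Example \ref{ex:levelwise} adapts their example.

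We realize cell modules by maximal vectors in symplectic tensor space, a familiar device in Schur--Weyl duality; compare \cite{BSR,Hu}. The lifts in Lemma \ref{lem:lift} are modelled on the branching factors of \cite{En,EG}. The operators in Lemma \ref{lem:Y} are a limiting form of the quantum Knizhnik--Zamolodchikov operators of Frenkel and Reshetikhin \cite{FR}. The proof of Theorem \ref{thm:general} is a version of reduction to Hermite normal form.

\section{Preliminaries}

\subsection{Coherent towers and path bases}\label{sub:towers}

\begin{assumption}\label{ass}
$R$ is an integral domain with field of fractions $F$, and $(A_n)_{n\ge0}$ is a strongly coherent tower of cellular $R$--algebras such that each $A_n^F=A_n\otimes_RF$ is split semisimple.
\end{assumption}

Let $\Delta^\la$, $\la\in\La_n$, be the cell modules of $A_n$. Strong coherence means that $A_0=R$, that the involutions are consistent, and that restricting or inducing a cell module by one step gives a module with a filtration $0=N_0\subset\dots\subset N_m$, where $N_j/N_{j-1}\cong\Delta^{\mu_j}$ and $\mu_1>\dots>\mu_m$.

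Let $\T(\la)$ be the set of paths $\ft=(\ft(0),\dots,\ft(n)=\la)$ on the branching diagram, and let $\ft'$ be $\ft$ without its last vertex. The rank of $\Delta^\la$ is $|\T(\la)|$. In \emph{dominance order}, $\fs\unlhd\ft$ if $\fs(k)\le\ft(k)$ for all $k$. In \emph{reverse lexicographic order}, $\fs\prec\ft$ if $\fs(k)<\ft(k)$ at the last level where the paths differ. The order $\preceq$ is total on $\T(\la)$ and contains $\unlhd$. Here and below, orders are compared as sets of pairs.

By a \emph{family of path bases} we mean bases $\{b_\ft\}$ of all the cell modules such that each $b_\ft$ is a lift of $b_{\ft'}$ from the corresponding subquotient of the restricted module. By \cite[Proposition 2.18]{GG}, an element of $A_k$ acts on $b_\ft$ through the first $k$ steps of $\ft$, modulo basis elements whose remaining steps are larger in reverse lexicographic order.

\subsection{JM elements}\label{sub:JM}
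The Gelfand--Zeitlin algebra $G_n$ is generated by the centers of $A_0^F,\dots,A_n^F$. It has a basis of orthogonal idempotents $F_\ft$ indexed by paths of length $n$, and $(\Delta^\la)^F$ is the direct sum of the lines $F_\ft(\Delta^\la)^F$, $\ft\in\T(\la)$. Write $\kappa(L,\ft)$ for the eigenvalue of $L\in G_n$ on such a line.

In a JM family $\{L_k\}$ in the sense of \cite{GG}, the product $L_1\cdots L_k$ of invertible elements, or the sum $L_1+\dots+L_k$, is central in $A_k$ for every $k$. Hence $L_k\in G_n\cap A_n$ for $k\le n$. We put $\kappa(k,\ft)=\kappa(L_k,\ft)$. If these eigenvalues separate paths, then $L_1,\dots,L_n$ generate $G_n$.

\subsection{BMW and Brauer algebras}\label{sub:bmw}
We use the conventions of \cite[Sections 6.2 and 6.3]{GG}. Put $z=q-q\inv$ and $\delta=1+(\rho-\rho\inv)/z$. The generic ground ring is $R=\Z[q^{\pm1},\rho^{\pm1},\delta]\subset\Q(q,\rho)$. The BMW algebra $W_n$ is free over $R$ and is generated by $g_j,e_j$ for $1\le j<n$. The $g_j$ are invertible and satisfy the braid relations. Among the other relations are
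\begin{equation}\label{eq:rel}
\begin{gathered}
g_j-g_j\inv=z(1-e_j),\qquad g_je_j=\rho\inv e_j,\\
g_{j+1}g_je_{j+1}=e_je_{j+1},\qquad e_{j+1}g_j^{\pm1}e_{j+1}=\rho^{\pm1}e_{j+1}.
\end{gathered}
\end{equation}
We need the following facts from \cite[Theorem 4.1 and Section 6.2]{GG}.

The tower satisfies Assumption \ref{ass}, and
\begin{equation}\label{eq:jones}
W_ne_{n-1}=W_{n-1}e_{n-1},\qquad e_{n-1}W_{n-1}e_{n-1}\subseteq W_{n-2}e_{n-1}.
\end{equation}
The set $\La_n$ consists of the pairs $(\la,n)$, where $\la$ is a Young diagram and $n-|\la|$ is even and non--negative. A diagram with fewer boxes is larger, and diagrams of equal size are ordered by dominance. The paths in $\T(\la,n)$ are the \emph{up--down tableaux}: each diagram arises from the previous one by adding or removing a box.

If $|\la|=n$, then $\Delta^{(\la,n)}$ is Murphy's cell module $(Hm_\la+\breve H^\la)/\breve H^\la$ for the Hecke algebra $H=W_n/(e_{n-1})$. Here $m_\la=\sum q^{\ell(\sigma)}g_\sigma$, summed over the Young subgroup $\mathfrak S_\la$, and $\breve H^\la$ is the ideal generated by the $m_\mu$ with $\mu\rhd\la$. If $|\la|<n$, then
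\begin{equation}\label{eq:cell}
\Delta^{(\la,n)}=W_{n-1}e_{n-1}\otimes_{W_{n-2}}\Delta^{(\la,n-2)}.
\end{equation}
The JM elements are $L_1=1$ and $L_{k+1}=g_kL_kg_k$. If step $k$ of $\ft$ adds a box of content $p$ (column minus row), then $\kappa(k,\ft)=q^{2p}$. If it removes such a box, then $\kappa(k,\ft)=\rho^{-2}q^{-2p}$.

The specialization $R\to\Z[\delta]$, $q,\rho\mapsto1$, gives the Brauer algebra $B_n$, and $g_j$ becomes the transposition $s_j$. The description of the cell modules specializes to the same description for $B_n$. The elements $X_k=(L_k-1)/z$ lie in $W_n$, because
$$X_1=0,\qquad X_{k+1}=g_kX_kg_k+g_k-\rho\inv e_k .$$
They specialize to the additive JM elements of $B_n$, and their eigenvalues specialize to $p$ and $1-\delta-p$ respectively. In both towers the eigenvalues separate paths.

\section{The optimal order in a coherent tower}

Assumption \ref{ass} is in force in this section.

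\begin{definition}
Let $\le$ be a partial order on $\T(\la)$. An $R$--basis $\{b_\fs\}$ of $\Delta^\la$ is \emph{triangular for $\le$} if $F_\ft b_\fs=0$ unless $\fs\le\ft$. The order is \emph{triangular} if there is such a basis.
\end{definition}

\begin{lemma}\label{lem:equiv}
A basis is triangular for $\le$ if, and only if,
\begin{equation}\label{eq:tri}
Lb_\fs\in\kappa(L,\fs)\,b_\fs+\sum_{\ft>\fs}F\,b_\ft
\end{equation}
for all $\fs$ and all $L\in G_n$. It suffices to test \eqref{eq:tri} on generators of $G_n$.
\end{lemma}

\begin{proof}
If the basis is triangular, then by counting dimensions the $b_\ft$ with $\ft>\fs$ span $\bigoplus_{\ft>\fs}F_\ft(\Delta^\la)^F$, and \eqref{eq:tri} follows. Conversely, \eqref{eq:tri} says that the span of the $b_\ft$ with $\ft\ge\fs$ is a $G_n$--module with composition factors $\kappa(\cdot,\ft)$, $\ft\ge\fs$. It is therefore the sum of the corresponding lines. Finally, the elements $L$ satisfying \eqref{eq:tri} form a subalgebra.
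\end{proof}

Thus a triangular basis satisfies \eqref{eq:main}, with coefficients in $R$, for every JM family, and the converse holds for a separating family. Applying the rule of Section \ref{sub:towers} to the centers of the $A_k$, we see that path bases are triangular for $\preceq$.

Suppose that $\{b_\fs\}$ is triangular for $\le$ and that $\ft$ covers $\fs$ in this order. Let $\gamma(\fs,\ft)\in F$ be the coefficient of $b_\ft$ in $F_\fs b_\fs$. The coefficient of $b_\fs$ in this eigenvector is $1$. Comparing coefficients of $b_\ft$ in the eigenvalue equation gives, for $L\in G_n$,
\begin{equation}\label{eq:gamma}
(\text{coefficient of $b_\ft$ in $Lb_\fs$})=\gamma(\fs,\ft)\bigl(\kappa(L,\fs)-\kappa(L,\ft)\bigr).
\end{equation}

\begin{theorem}\label{thm:general}
\mbox{}
\begin{enumerate}
\item Among the triangular orders on $\T(\la)$ contained in $\preceq$, there is a smallest one, $\le_\la$.
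\item There is a family of path bases that is triangular for the orders $\le_\la$.
\item Let a basis be triangular for an order $\le$ contained in $\preceq$, and let $\ft$ cover $\fs$ in $\le$. Then $\fs<_\la\ft$ if, and only if, $\gamma(\fs,\ft)\notin R$.
\end{enumerate}
\end{theorem}

We call $\le_\la$ the \emph{optimal order}.

\begin{proof}
Fix a set $P\subset F$ of representatives for $F/R$, with $0\in P$. Fix a family of path bases $\{b_\fs\}$ and put $f_\fs=F_\fs b_\fs$. We claim that for each $\fs$ there is exactly one element of $\Delta^\la$ of the form
$$\tilde b_\fs=f_\fs+\sum_{\ft\succ\fs}a_{\ft\fs}f_\ft,\qquad a_{\ft\fs}\in P.$$
To find it, start from $b_\fs$, run through the $\ft\succ\fs$ in increasing order, and subtract the $R$--multiple of $b_\ft$ that brings the coefficient of $f_\ft$ into $P$. It is unique because the first non--zero $f$--coordinate of an element of $\Delta^\la$ is also its first non--zero $b$--coordinate, and so lies in $R$. The $\tilde b_\fs$ form a basis. Let $\le_\la$ be the order generated by the relations $\fs<\ft$ for $a_{\ft\fs}\ne0$. It is triangular and contained in $\preceq$.

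Now let $\{b'_\fs\}$ be triangular for an order $\le$ contained in $\preceq$. The transition matrix between $\{b_\fs\}$ and $\{b'_\fs\}$ is triangular and invertible over $R$. After rescaling by units, we may assume that $F_\fs b'_\fs=f_\fs$. Carry out the reduction above with the basis $\{b'_\fs\}$. A non--zero multiple of $b'_\ft$ is subtracted only when $f_\ft$ already occurs. By transitivity, only the $f_\ft$ with $\ft\ge\fs$ ever occur. The result is $\tilde b_\fs$ by uniqueness, and (1) follows.

If $\ft$ covers $\fs$ in $\le$, the coefficient of $f_\ft$ in $b'_\fs$ is $-\gamma(\fs,\ft)$. During the reduction it changes only when a multiple of $b'_\ft$ is subtracted. Hence $a_{\ft\fs}\equiv-\gamma(\fs,\ft)$ modulo $R$. As nothing lies between $\fs$ and $\ft$, we have $\fs<_\la\ft$ exactly when $a_{\ft\fs}\neq0$. This proves (3).

For (2), let $\fs(n-1)=\mu_j$ in the filtration of the restriction of $\Delta^\la$. Then $\tilde b_\fs\in N_j$. The quotient map $N_j^F\to(\Delta^{\mu_j})^F$ sends $f_\ft$ to $f_{\ft'}$ if $\ft(n-1)=\mu_j$, and to $0$ if $\ft(n-1)>\mu_j$. By uniqueness, it sends $\tilde b_\fs$ to $\tilde b_{\fs'}$.
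\end{proof}

\begin{corollary}
Suppose that $R$ is a unique factorization domain. If $\ft$ covers $\fs$ in the optimal order, then some prime of $R$ divides $\kappa(L,\fs)-\kappa(L,\ft)$ for all $L\in G_n\cap A_n$.
\end{corollary}

\begin{proof}
Take a prime in the denominator of $\gamma(\fs,\ft)$ and use \eqref{eq:gamma}.
\end{proof}

\section{The Bruhat order on up--down tableaux}

\subsection{Words and moves}
Fix $N\ge n$, and let $\ep_1,\dots,\ep_N$ be the standard orthonormal basis of $\Z^N$. The \emph{letters} are the vectors $\pm\ep_i$. We write $\bar x=-x$ and order the letters by
$$\ep_1<\dots<\ep_N<\bar\ep_N<\dots<\bar\ep_1.$$
The differences $x-x'$ with $x<x'$ are the positive roots of type $C_N$. Let $Q^+$ be the set of their sums, including $0$. Put $\varrho=(N,N-1,\dots,1)$. From one letter to the next, $(\varrho,x)$ drops by $1$, except that it drops by $2$ from $\ep_N$ to $\bar\ep_N$.

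For a word $w=(w_1,\dots,w_n)$, put $w(k)=w_1+\dots+w_k$, and call $w(n)$ its weight. We encode a Young diagram $\la$ by the vector $\la'$ of its \emph{column} lengths. Then $\T(\la,n)$ becomes the set of words $w$ of weight $\la'$ for which every $w(k)$ is dominant, that is, has weakly decreasing non--negative entries. From now on we call these words \emph{tableaux}.

\begin{definition}
Let $a<b$. There is a \emph{move} $w\to w'$ at $(a,b)$ if $w'_a>w_a$, $w'_a+w'_b=w_a+w_b$, and the other letters agree. Let $\le$ be the order on words generated by all moves. The \emph{Bruhat order} $\le_B$ on $\T(\la,n)$ is generated by the moves from one tableau to another.
\end{definition}

A move subtracts the positive root $w_a-w'_a$ from $w(k)$ for $a\le k<b$ and leaves the other $w(k)$ alone. So these are indeed partial orders, and
\begin{equation}\label{eq:Q}
w\le w'\quad\Longrightarrow\quad w(k)-w'(k)\in Q^+\ \text{ for all }k.
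\end{equation}
The Bruhat order is the one described in the introduction. It does not depend on $N$, and it is contained in $\unlhd$, hence in $\preceq$.

\subsection{Comparison of the two orders}
For words of equal weight, write $w\Rightarrow w'$ if each $w(k)-w'(k)$ is zero or a positive root.

\begin{lemma}\label{lem:splice}
If $w\Rightarrow w'$, there is a chain of moves from $w$ to $w'$ in which every word $p$ satisfies $p(k)\in\{w(k),w'(k)\}$ for all $k$.
\end{lemma}

\begin{proof}
Put $d_k=w(k)-w'(k)$, so that $w'_k=w_k+d_{k-1}-d_k$. We use induction on the number of non--zero $d_k$. Take a maximal run of indices with $d_k\ne0$, and cut it into maximal intervals on which $d_k$ is constant. Call such an interval $[a,b)$, with value $\beta$, \emph{left free} if $w_a-\beta$ is a letter, and \emph{right free} if $w_b+\beta$ is a letter. The first interval is left free and the last is right free.

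Suppose that $[a,b)$ is not right free and that the next interval, with value $\beta'\ne\beta$, is not left free. Write $\beta=x+y$ and $\beta'=x'+y'$ as sums of letters. Then $w_b\notin\{\bar x,\bar y,x',y'\}$, and
$$w_b+x+y=w'_b+x'+y'.$$
No cancellation occurs on the left, so both sides consist of the same three letters. Hence $w_b=w'_b$ and $\beta=\beta'$, a contradiction.

It follows that the first right free interval is also left free. Subtracting its value from $w(k)$ along this interval is a move $w\to p$ with $p\Rightarrow w'$, and the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:retract}
Let $\fs\le w\le\ft$, where $\fs,\ft$ are tableaux and $w$ is a word. There is a tableau $\fp$ with $\fs\le_B\fp\le_B\ft$ such that $\fp(k)-w(k)\in Q^+$ for all $k$, and $\fp(k)=w(k)$ whenever $w(k)$ is dominant. In particular, $\le$ and $\le_B$ agree on tableaux.
\end{proposition}

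\begin{proof}
For a simple root $\alpha$ and $\mu\in\Z^N$, put $r_\alpha(\mu)=\mu+\alpha$ if $(\mu,\alpha)<0$, and $r_\alpha(\mu)=\mu$ otherwise. Let $\beta=\mu-\nu$. If $r_\alpha(\mu)-r_\alpha(\nu)$ differs from $\beta$, then either it is $\beta+\alpha$ and $(\beta,\alpha)<0$, or it is $\beta-\alpha$ and $(\beta,\alpha)>0$. When $\beta$ is a letter, the new difference is the reflection of $\beta$ in $\alpha$, which is a letter. When $\beta$ is a positive root, the new difference is a positive root or zero. So applying $r_\alpha$ to all partial sums takes words of weight $\la'$ to words of weight $\la'$, fixes tableaux, and preserves $\Rightarrow$.

Take a chain of moves from $\fs$ to $\ft$ through $w$. As long as some word of the chain has a partial sum $\mu$ with $(\mu,\alpha)<0$ for some simple $\alpha$, apply $r_\alpha$ to the whole chain. The process stops, since partial sums only increase and there are finitely many words. We obtain tableaux $\fs=\fp^0\Rightarrow\dots\Rightarrow\fp^m=\ft$, and $\fp^j\le_B\fp^{j+1}$ by Lemma \ref{lem:splice}. Let $\fp$ be the image of $w$.
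\end{proof}

\subsection{Covering relations}\label{sub:covers}
Let $\ft$ cover $\fs$ in the Bruhat order. Then $\fs\to\ft$ is a move, say at $(a,b)$. Put $x=\fs_a$ and $x'=\ft_a$. A non--zero sum of two letters determines them up to order, so there are two cases.
\begin{itemize}
\item[(I)] $x'\ne\bar x$, $\fs_b=x'$ and $\ft_b=x$. Put $\Omega=\{\fs,\ft\}$.
\item[(II)] $\fs_b=\bar x$ and $\ft_b=\bar x'$. For $x\le u\le x'$, let $w^u$ be the word obtained from $\fs$ by putting $u,\bar u$ in positions $a,b$. Let $\Omega$ be the set of these words.
\end{itemize}

\begin{lemma}\label{lem:cover}
\mbox{}
\begin{enumerate}
\item If $\fs\le w<\ft$, then $w(k)\ne\ft(k)$ for $a\le k<b$.
\item In case {\rm(II)}, $(\fs_l,u)=0$ whenever $a<l<b$ and $x\le u\le x'$.
\item Let $w\in\Omega$ and $\fs\le w'$, and let $w'\to w$ be a move at a pair of positions that includes $a$. Then the pair is $(a,b)$, and $w'\in\Omega$.
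\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\fp$ as in Proposition \ref{prop:retract}. By \eqref{eq:Q}, $\fp\ne\ft$, so $\fp=\fs$. If $w(k)=\ft(k)$, then $\fs(k)=\fp(k)=\ft(k)$, which is false for $a\le k<b$.

(2) Otherwise $\fs_l$ is $u$ or $\bar u$. Showing only the positions $a,l,b$, we can pass from $\fs$ to $\ft$ along one of the sequences
\begin{gather*}
(x,u,\bar x),\quad(u,x,\bar x),\quad(u,x',\bar x'),\quad(x',u,\bar x');\\
(x,\bar u,\bar x),\quad(x,\bar x,\bar u),\quad(x',\bar x',\bar u),\quad(x',\bar u,\bar x').
\end{gather*}
Each step is an equality or a move at $(a,l)$ or $(l,b)$. The last word $w\ne\ft$ in the sequence therefore has $w(l)=\ft(l)$ or $w(a)=\ft(a)$, contrary to (1).

(3) If the move is at $(j,a)$, or at $(a,l)$ with $l>b$, then $w'(k)-\fs(k)$ is a positive root for $k=j$ or $k=b$ respectively. This contradicts \eqref{eq:Q}. So the move is at $(a,l)$ with $l\le b$, and \eqref{eq:Q} gives $x\le w'_a<w_a\le x'$. Suppose that $l<b$. In case (I) we have $w=\ft$, and (1) fails for $w'$ at $k=l$. In case (II), the equation $w'_a+w'_l=w_a+\fs_l$ forces $\fs_l=w'_a$ or $\fs_l=\bar w_a$, contrary to (2). Hence $l=b$, and then $w'\in\Omega$.
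\end{proof}

\section{Cell modules in tensor space}

In this section $R$ is the generic ground ring for the BMW algebras.

\subsection{The symplectic representations}
Put $v=-q\inv$, so that $z=v-v\inv$. Let $\sigma_N:R\to\Z[v^{\pm1}]$ be the homomorphism that fixes $v$ and sends $\rho$ to $-v^{2N+1}$. It sends $\delta$ to $1-\sum_{i=-N}^Nv^{2i}$. Since $R\subset\Q(v)[\rho^{\pm1}]$, an element killed by infinitely many $\sigma_N$ is zero.

Let $V_N$ be the free $\Z[v^{\pm1}]$--module with basis $\ket x$ indexed by letters, regarded as an $R$--module through $\sigma_N$. Then $V_N^{\otimes n}$ has a basis $\ket w$ indexed by words. We write $\xi(w)$ for the coefficient of $\ket w$ in $\xi$. Define
$$c_{\ep_i}=v^{i-1},\qquad c_{\bar\ep_i}=\rho v^{-i},\qquad
c=\sum_xc_x\ket{x,\bar x},\qquad \cap\ket{x,y}=[y=\bar x]\,c_y\inv,$$
where a bracket is $1$ if the statement in it is true and $0$ otherwise. Define operators on $V_N^{\otimes2}$ by $e\,\xi=\cap(\xi)\,c$ and
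\begin{equation}\label{eq:g}
\begin{aligned}
g\ket{x,y}&=v^{(x,y)}\ket{y,x}+z[x<y]\,\ket{x,y}-z[y=\bar x]\sum_{u<y}c_uc_y\inv\ket{u,\bar u},\\
g\inv\ket{x,y}&=v^{-(x,y)}\ket{y,x}-z[x>y]\,\ket{x,y}+z[y=\bar x]\sum_{u>y}c_uc_y\inv\ket{u,\bar u}.
\end{aligned}
\end{equation}
Letting $g_j,e_j$ act by $g,e$ on the factors $j,j+1$ defines a representation of $W_n$ on $V_N^{\otimes n}$. This is the standard type $C$ representation: $g$ and $e$ are the operators $\beta'$ and $\gamma'$ of \cite[Section 3]{Hu}, with $v$ in place of $q$. Their matrices are symmetric, because $c_xc_{\bar x}$ does not depend on $x$.

We call the first term in each line of \eqref{eq:g} the \emph{leading term}. By inspection,
\begin{equation}\label{eq:lead}
\begin{gathered}
\text{every other term is a multiple of some $\ket{y',x'}$ with $x'+y'=x+y$,}\\
\text{where $x'>x$, $y'<y$ for $g$, and $x'<x$, $y'>y$ for $g\inv$.}
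\end{gathered}
\end{equation}
Let $\cup_j$ insert $c$ in positions $j,j+1$, and let $\cap_j$ apply $\cap$ in these positions. Then $e_j=\cup_j\cap_j$ and $\cap_j\cup_{j\pm1}=1$.

\begin{lemma}\label{lem:wedge}
Let $\mu$ be a Young diagram of size $k\le N$. Let $\eta\in V_N^{\otimes k}$ be a non--zero vector of weight $\omega$ with $g_j\eta=q\eta$ for all $s_j\in\mathfrak S_\mu$. Then $\mu'-\omega\in Q^+$.
\end{lemma}

\begin{proof}
Let $w$ be the lexicographically first word with $\eta(w)\ne0$, and let $s_j\in\mathfrak S_\mu$. By \eqref{eq:lead} and the symmetry of $g$, the coefficient $(g_j\eta)(w)$ is $0$ if $w_j>w_{j+1}$, and is $v\eta(w)$ if $w_j=w_{j+1}$. Neither equals $q\eta(w)$. So $w$ increases strictly on each block of $\mathfrak S_\mu$, and the $i$--th letter of each block is at least $\ep_i$.
\end{proof}

\subsection{Working with all $N$ at once}
Fix $N_0$ at least as large as every $n$ under consideration. The bases constructed below will not depend on this choice. The product $\prod_{N\ge N_0}V_N^{\otimes n}$ is a $W_n$--module. Call a word \emph{small} if its letters are among the $\pm\ep_i$ with $i\le N_0$. All tableaux are small.

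The span of the words in the letters $\ep_i$ is a $W_n$--submodule on which the $e_j$ vanish, so the Hecke algebra acts on it. Let $w_\la$ be the concatenation of the words $(\ep_{\la_r},\dots,\ep_2,\ep_1)$ for $r=1,2,\dots$, and put
$$\xi_\la=m_\la\ket{w_\la}=\xi_{(\la_1)}\otimes\xi_{(\la_2)}\otimes\cdots.$$
This vector has weight $\la'$, and $g_j\xi_\la=q\xi_\la$ for $s_j\in\mathfrak S_\la$. Explicitly,
\begin{equation}\label{eq:xi}
\xi_{(i)}=\sum_w q^{\#\{a<b\,:\,w_a<w_b\}}\ket w,
\end{equation}
summed over the rearrangements $w$ of $(\ep_1,\dots,\ep_i)$. For $n=|\la|+2f$, let $M^\la_n$ be the submodule of $\prod_NV_N^{\otimes n}$ generated by $\xi_\la\otimes c^{\otimes f}$. Put $M_n^\la=0$ if $n<|\la|$.

\begin{lemma}\label{lem:M}
The module $M_n^\la$ is a quotient of $\Delta^{(\la,n)}$. Moreover, $\cup_jM^\la_{n-2}\subseteq M^\la_n$ and $\cap_jM_n^\la\subseteq M^\la_{n-2}$ for all $j$.
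\end{lemma}

\begin{proof}
Let $n=|\la|$. If $\mu\rhd\la$, then $m_\mu$ kills all vectors of weight $\la'$, by Lemma \ref{lem:wedge}. So $h\mapsto h\ket{w_\la}$ kills $\breve H^\la$ and induces a surjection $\theta:\Delta^{(\la,n)}\to M_n^\la$. For $n>|\la|$, put $c_0=c_{\bar\ep_1}\ket{\ep_1,\bar\ep_1}$, so that $ec_0=c$. By \eqref{eq:jones} and \eqref{eq:cell}, we may define a surjection inductively by $\theta(h\otimes y)=h(\theta(y)\otimes c_0)$ for $h\in W_ne_{n-1}$.

Since $\cup_j=e_j\cup_{j+1}$ and $\cap_j=\cap_{j+1}e_j$, it suffices to prove the inclusions for $j=n-1$. The first is clear. The second is trivial if $n=|\la|$, since then $\cap_{n-1}$ vanishes on $M_n^\la$. Otherwise \eqref{eq:jones} gives
$$(\cap_{n-1}M^\la_n)\otimes c=e_{n-1}W_ne_{n-1}(M^\la_{n-2}\otimes c_0)\subseteq M^\la_{n-2}\otimes c,$$
which proves it.
\end{proof}

\begin{lemma}\label{lem:poly}
For $y=(y_N)\in M_n^\la$ and a small word $w$, there is a unique $\varphi_w(y)\in R$ such that $y_N(w)=\sigma_N(\varphi_w(y))$ for all $N\ge N_0$.
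\end{lemma}

\begin{proof}
Only existence needs proof. We use induction on $n$. The elements $y$ for which all the $\varphi_w(y)$ exist form an $R$--submodule $M'$, which contains $\xi_\la\otimes c^{\otimes f}$. By Lemma \ref{lem:M} and induction, it also contains $e_jM_n^\la\subseteq\cup_jM^\la_{n-2}$. It remains to show that $g_jy\in M'$ for $y\in M'$.

By symmetry, $(g_jy_N)(w)$ is computed by pairing $y_N$ with $g_j\ket w$. Unless $(w_j,w_{j+1})=(\ep_i,\bar\ep_i)$ for some $i$, formula \eqref{eq:g} expresses $g_j\ket w$ as an $R$--linear combination of small words that does not depend on $N$. In the excluded case the same is true of $g_j\inv\ket w$, and we use $g_j=g_j\inv+z-ze_j$.
\end{proof}

\subsection{Construction of path bases}
For a letter $x$, write $\eta\approx y\otimes\ket x$ if, for each $N$, the difference involves only words whose last letter is smaller than $x$.

\begin{lemma}\label{lem:lift}
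Let $(\mu,n-1)$ be joined to $(\la,n)$ in the branching diagram, and let $\la'=\mu'+x$. For each $y\in M^\mu_{n-1}$ there is $\hat y\in M^\la_n$ with $\hat y\approx y\otimes\ket x$.
\end{lemma}

\begin{proof}
We may insert copies of $c$ before the last tensor factor, and then act by $W_{n-1}$. So it suffices to treat $n-1=|\mu|$ and $y=\xi_\mu$. Let the box in which $\la$ and $\mu$ differ be in row $r$ and column $i$.

If $x=\ep_i$, then by \eqref{eq:xi} the $r$--th factor of $\xi_\la$ is $\xi_{(i)}\approx q^{i-1}\xi_{(i-1)}\otimes\ket x$.

If $x=\bar\ep_i$, the $r$--th factor of $\xi_\la$ is $\xi_{(i-1)}$. Insert $c$ after it, and act on the first $i$ positions of $\xi_{(i-1)}\otimes c$ by $h=\sum_{j=1}^iq^{i-j}g_jg_{j+1}\cdots g_{i-1}$. Since $hm_{(i-1)}=m_{(i)}$,
$$h(\xi_{(i-1)}\otimes\ket{\ep_j})=m_{(i)}\ket{\ep_{i-1},\dots,\ep_1,\ep_j}.$$
For $j<i$ this is zero, by Lemma \ref{lem:wedge}. For $j=i$ it is $m_{(i)}g_{i-1}\cdots g_1\ket{w_{(i)}}=q^{i-1}\xi_{(i)}$. All other terms of $c$ have second letter smaller than $x$. Thus $h(\xi_{(i-1)}\otimes c)\approx\pm\,\xi_{(i)}\otimes\ket x$.

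In either case, carry the last position of this block to the far right by a product of the operators $g_j\inv$. By \eqref{eq:lead}, the letter being carried never increases, and it stays the same only in the leading terms. We obtain an element $\approx\pm v^m\xi_\mu\otimes\ket x$ of $M^\la_n$, with $m$ independent of $N$. Divide by $\pm v^m$.
\end{proof}

\begin{proposition}\label{prop:basis}
We have $\Delta^{(\la,n)}\cong M_n^\la$, and this module has a basis $\{b_\fs:\fs\in\T(\la,n)\}$ with $\varphi_\ft(b_\fs)=[\fs=\ft]$ for all tableaux $\fs,\ft$. These bases form a family of path bases.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Lemma \ref{lem:lift}, choose $\hat b_\fs\approx b_{\fs'}\otimes\ket{\fs_n}$ in $M^\la_n$. Then $\varphi_\ft(\hat b_\fs)=[\fs=\ft]$ whenever $\ft_n\ge\fs_n$, so the matrix $(\varphi_\ft(\hat b_\fs))$ is unitriangular. Hence both maps in
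$$\Delta^{(\la,n)}\xrightarrow{\ \theta\ }M^\la_n\xrightarrow{(\varphi_\ft)}R^{\T(\la,n)}$$
are surjective. The outer modules are free of the same rank, so both maps are isomorphisms. This defines $b_\fs$.

The difference $b_\fs-\hat b_\fs$ is a combination of the $\hat b_\ft$ with $\ft_n<\fs_n$, so $b_\fs\approx b_{\fs'}\otimes\ket{\fs_n}$. Let $x$ and $\mu$ be as in Lemma \ref{lem:lift}. The elements of $M_n^\la$ that involve only words with last letter at most $x$ form a $W_{n-1}$--submodule, and it has basis $\{b_\fs:\fs_n\le x\}$. Taking the coefficient of $\ket x$ in the last factor is a $W_{n-1}$--linear map on it. This map sends $b_\fs$ to $b_{\fs'}\in M^\mu_{n-1}$ if $\fs_n=x$, and to $0$ if $\fs_n<x$. A smaller last letter corresponds to a larger element of $\La_{n-1}$, so these submodules form a cell filtration of the required kind.
\end{proof}

\section{JM elements in the BMW and Brauer algebras}

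\begin{theorem}\label{thm:main}
Let $\Delta^{(\la,n)}$ be a cell module of the BMW algebra over $\Z[q^{\pm1},\rho^{\pm1},\delta]$, or of the Brauer algebra over $\Z[\delta]$. Let $L_1,\dots,L_n$ be the JM elements of the algebra.
\begin{enumerate}
\item The path basis of Proposition \ref{prop:basis}, specialized in the Brauer case, satisfies
$$L_k\,b_\fs=\kappa(k,\fs)\,b_\fs+\sum_{\ft\,>_B\,\fs}r_\ft\,b_\ft\qquad(1\le k\le n),$$
with coefficients in the ground ring. The same therefore holds in every specialization.
\item The Bruhat order is the optimal order. That is, if any basis of $\Delta^{(\la,n)}$ satisfies \eqref{eq:main} for all $k$, with an order contained in $\preceq$, then that order contains $\le_B$.
\end{enumerate}
\end{theorem}

We first prove three lemmas in which $N\ge N_0$ is fixed. For any word $w$, put
$$\kappa_k(w)=v^{\,2(w(k-1)+\varrho,\;w_k)-2N}.$$
For a tableau $\fs$, the formulas of Section \ref{sub:bmw} give $\kappa_k(\fs)=\sigma_N(\kappa(k,\fs))$. On the span of the words of weight $\la'$, define
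$$\Pi\ket{w_1,\dots,w_n}=D(w_n)\ket{w_n,w_1,\dots,w_{n-1}},$$
where
$$D(x)=\rho\,c_xc_{\bar x}\inv v^{-(\la',x)}=v^{\,2N+1-(2\varrho+\la',\,x)},$$
and put
$$Y_k=(g_{k-1}\inv\cdots g_1\inv)\ \Pi\ (g_{n-1}\cdots g_k).$$

\begin{lemma}\label{lem:Y}
\mbox{}
\begin{enumerate}
\item If $\xi$ is the $N$--th component of an element of $M^\la_n$, then $L_k\inv\xi=Y_k\xi$.
\item $Y_k\ket w-\kappa_k(w)\inv\ket w$ is a combination of words obtained from $w$ by non--empty chains of moves. The moves of each chain are at distinct pairs of positions, all of which include $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T=g_1\inv\cdots g_n\inv$, acting on $V_N^{\otimes(n+1)}$. We claim that
\begin{equation}\label{eq:hw}
T(\xi\otimes\ket x)=v^{-(\la',x)}\ket x\otimes\xi .
\end{equation}
The braid relations give $Tg_j=g_{j+1}T$ for $j<n$, and then $Te_j=e_{j+1}T$ by \eqref{eq:rel}. Also $g_2g_1e_2=e_1e_2$ gives $g_1\inv g_2\inv(c\otimes\ket x)=\ket x\otimes c$. This reduces the claim to $\xi=\xi_\la$. By \eqref{eq:lead}, the two sides of \eqref{eq:hw} then differ by a sum $\sum_{x'>x}\ket{x'}\otimes\eta_{x'}$. The vector $\eta_{x'}$ has weight $\la'+x-x'$ and satisfies $g_j\eta_{x'}=q\eta_{x'}$ for $s_j\in\mathfrak S_\la$. It is zero by Lemma \ref{lem:wedge}, and the claim follows.

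Now compute $\cap_{n+1}T(\xi\otimes c)$ in two ways. By the last relation in \eqref{eq:rel} it is $\rho\inv g_1\inv\cdots g_{n-1}\inv\xi$, and by \eqref{eq:hw} it is $\rho\inv\Pi\xi$. So $\Pi$ agrees with $g_1\inv\cdots g_{n-1}\inv$ on the $N$--th component of $M^\la_n$. This proves (1), because
$$L_k\inv=(g_{k-1}\inv\cdots g_1\inv)(g_1\inv\cdots g_{n-1}\inv)(g_{n-1}\cdots g_k).$$

(2) The operator $Y_k$ carries the $k$--th letter past the letters $k+1,\dots,n$ by means of $g$. It then brings that letter to the front by $\Pi$, and carries it past the letters $1,\dots,k-1$ by means of $g\inv$. Label the letters by their original positions throughout. By \eqref{eq:lead}, a non--leading term is a move at $(k,l)$ in the first stage, and a move at $(j,k)$ in the last. With $x=w_k$, the product of the leading coefficients is
$$v^{(\la'-w(k),\,x)}\,D(x)\,v^{-(w(k-1),\,x)},$$
which equals $\kappa_k(w)\inv$.
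\end{proof}

In the next two lemmas, $\fs\in\T(\la,n)$, and $\xi$ is a non--zero vector of weight $\la'$ such that $Y_k\xi=\kappa_k(\fs)\inv\xi$ for all $k$.

\begin{lemma}\label{lem:support}
We have $\xi(\fs)\ne0$, and $\xi(w)=0$ unless $\fs\le w$.
\end{lemma}

\begin{proof}
Let $w$ be minimal among the words with $\xi(w)\ne0$. By Lemma \ref{lem:Y}(2), $\kappa_k(w)=\kappa_k(\fs)$ for all $k$. Suppose that $w(k-1)=\fs(k-1)$. This weight is dominant, so $x\mapsto(\fs(k-1)+\varrho,x)$ is strictly decreasing on letters, and hence $w_k=\fs_k$. By induction, $w=\fs$.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $\ft$ covers $\fs$ in the Bruhat order, then $\xi(\ft)/\xi(\fs)\in\Q(v)$ is regular at $v=-1$. Its absolute value there lies strictly between $0$ and $1$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sub:covers}. Put $\mu=\fs(a-1)$ and $d_u=(\mu+\varrho,x-u)$ for $x<u\le x'$. As $\mu$ is dominant, $(\mu,x-u)\ge0$. As $\mu+x'$ is dominant and $(x',x-x')<0$, we also have $(\mu,x-x')>0$. Therefore
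\begin{equation}\label{eq:d}
d_u\ge(\varrho,x-u)\ge1,\qquad d_{x'}>(\varrho,x-x').
\end{equation}
We compare the coefficients of the words of $\Omega$ in $Y_a\xi=\kappa_a(\fs)\inv\xi$. By Lemmas \ref{lem:Y}(2), \ref{lem:support} and \ref{lem:cover}(3), the only off--diagonal contributions come from words of $\Omega$, through a single move at $(a,b)$.

In case (I), the coefficient of $\ket\ft$ in $Y_a\ket\fs$ is $zv^m$ for some $m$. So
$$\bigl(\kappa_a(\fs)\inv-\kappa_a(\ft)\inv\bigr)\,\xi(\ft)=zv^m\,\xi(\fs).$$
Since $\kappa_a(\fs)/\kappa_a(\ft)=v^{2d_{x'}}$, the ratio $\xi(\ft)/\xi(\fs)$ takes the value $\pm1/d_{x'}$ at $v=-1$. By \eqref{eq:d}, $d_{x'}\ge2$.

In case (II), let $x\le u'<u\le x'$. The coefficient of $\ket{w^u}$ in $Y_a\ket{w^{u'}}$ is
$$\kappa_a(w^u)\inv\,v\,z\,\bigl([u'=\bar u]-c_{\bar u}c_{\bar u'}\inv\bigr).$$
To see this, note that the positions between $a$ and $b$ contribute factors $1$, by Lemma \ref{lem:cover}(2). At position $b$, the leading coefficient $v\inv$ is replaced by $z([u'=\bar u]-c_{\bar u}c_{\bar u'}\inv)$. All later factors are the leading coefficients for $w^u$.

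Put $\zeta_u=c_{\bar x}\,\xi(w^u)/(c_{\bar u}\,\xi(\fs))$, so that $\zeta_x=1$. As $\kappa_a(w^u)/\kappa_a(\fs)=v^{-2d_u}$, the eigenvalue equation becomes
$$\frac{1-v^{-2d_u}}{v^2-1}\ \zeta_u=\sum_{x\le u'<u}\bigl(1-[u'=\bar u]\,c_uc_{\bar u}\inv\bigr)\,\zeta_{u'} .$$
Here $-c_uc_{\bar u}\inv$ is an even power of $v$. By induction on $u$, each $\zeta_u$ is regular at $v=-1$, and the values there satisfy
$$d_u\,\zeta_u=\sum_{x\le u'<u}\bigl(1+[u'=\bar u]\bigr)\,\zeta_{u'} .$$
The term $u'=\bar u$ can occur only if $x\le\ep_N<u$. So the coefficients on the right add up to at most $(\varrho,x-u)$. By \eqref{eq:d} and induction, $0<\zeta_u\le1$ for all $u$, and $\zeta_{x'}<1$. Finally, $w^{x'}=\ft$, and every $c_u$ is $\pm1$ at $v=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat the BMW algebra first. For a tableau $\fs$, choose a non--zero $f\in M_n^\la$ in the range of $F_\fs$. By Lemma \ref{lem:Y}(1), Lemmas \ref{lem:support} and \ref{lem:ratio} apply to each non--zero component $f_N$. If $\fs\not\le_B\ft$, then $f_N(\ft)=0$ for all $N$, by Lemma \ref{lem:support} and Proposition \ref{prop:retract}. Hence $\varphi_\ft(f)=0$, and $f$ lies in the span of the $b_\ft$ with $\ft\ge_B\fs$. This holds for every $\fs$, so by counting dimensions that span, over $F$, is the sum of the ranges of the $F_\ft$ with $\ft\ge_B\fs$. Thus the basis is triangular for $\le_B$, and (1) follows from Lemma \ref{lem:equiv}.

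Let $\ft$ cover $\fs$. Then $\gamma=\gamma(\fs,\ft)$ is $\varphi_\ft(f)/\varphi_\fs(f)$. Fix $N$ with $f_N\ne0$, and put $\gamma_N=f_N(\ft)/f_N(\fs)$. By Lemma \ref{lem:ratio}, $\gamma_N(-1)$ is not an integer. If $\gamma$ were in $R$, we would have $\gamma_N=\sigma_N(\gamma)\in\Z[v^{\pm1}]$. So $\gamma\notin R$. By Theorem \ref{thm:general}(3), the optimal order contains every covering relation of $\le_B$. This proves (2).

For the Brauer algebra, apply \eqref{eq:tri} to the elements $X_k=(L_k-1)/z$ of $W_n$ and specialize. This gives (1), and shows that the specialized basis is triangular for $\le_B$.

Keep $\fs,\ft,N$ as above, with the move at $(a,b)$. Let $r\in R$ be the coefficient of $b_\ft$ in $X_ab_\fs$, and let $E=\kappa(X_a,\fs)-\kappa(X_a,\ft)\in R$. Let $r^\circ,E^\circ$ be their images in $\Z[\delta]$, and let $\gamma^\circ$ be the coefficient $\gamma(\fs,\ft)$ for the Brauer algebra. By \eqref{eq:gamma},
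$$\sigma_N(r)=\gamma_N\,\sigma_N(E),\qquad r^\circ=\gamma^\circ E^\circ .$$
The homomorphism $R\to\Z$ given by $\sigma_N$ followed by $v\mapsto-1$ is the same as $R\to\Z[\delta]$ followed by $\delta\mapsto-2N$. It sends $E$ to the value of $(\kappa_a(\fs)-\kappa_a(\ft))/z$ at $v=-1$, which is $-d_{x'}\ne0$. If $\gamma^\circ$ were in $\Z[\delta]$, we would obtain $\gamma_N(-1)=\gamma^\circ(-2N)\in\Z$. Hence $\gamma^\circ\notin\Z[\delta]$, and (2) follows from Theorem \ref{thm:general}(3).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Hecke algebras}
If $|\la|=n$, then $\Delta^{(\la,n)}$ is a cell module of the Hecke algebra, or of $\Z[\delta]\mathfrak S_n$. Words of weight $\la'$ contain only the letters $\ep_i$, and all moves are transpositions. The order they generate is dominance order, by Ehresmann's theorem; see \cite[Chapter 3]{Ma}. So Theorem \ref{thm:main}(2) shows that the classical dominance triangularity cannot be improved over $\Z[q^{\pm1}]$ or $\Z$.

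\subsection{The BMW and Brauer algebras}

\begin{example}
The tableaux with diagrams
\begin{align*}
\fs&:\quad\emptyset,\ (1),\ (2),\ (3),\ (4),\ (4,1),\ (3,1),\\
\ft&:\quad\emptyset,\ (1),\ \emptyset,\ (1),\ (1,1),\ (2,1),\ (3,1)
\end{align*}
satisfy $\fs\lhd\ft$. A move never lengthens the first column of a diagram, so level $4$ shows that $\fs\not\le_B\ft$.
\end{example}

\begin{example}\label{ex:levelwise}
We record diagrams by their column lengths. Extend a tableau of length $8$ and weight $(3,3,2,0)$ in two ways:
$$\fs=(\dots,\ep_1,\bar\ep_2,\bar\ep_3,\ep_4),\qquad\ft=(\dots,\ep_4,\bar\ep_3,\bar\ep_2,\ep_1).$$
At levels $9,10,11$, the tableau $\fs$ passes through $(4,3,2,0)$, $(4,2,2,0)$, $(4,2,1,0)$, and $\ft$ passes through $(3,3,2,1)$, $(3,3,1,1)$, $(3,2,1,1)$. Thus $\fs\lhd\ft$, and the diagrams have equal sizes at every level. By \eqref{eq:Q}, a chain of moves from $\fs$ to $\ft$ could affect only the last four letters. No two of these are opposite, so each move would be a transposition that increases the number of inversions. Both endings have three inversions. Hence $\fs\not\le_B\ft$.

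Now choose any partial orders on the sets $\La_k$ such that the resulting level by level order on this set of tableaux contains $\le_B$. The move from $\fs$ to $(\dots,\ep_4,\bar\ep_2,\bar\ep_3,\ep_1)$ forces $\fs(k)<\ft(k)$ for $k=9,11$. Next consider moves at $(10,11)$ between tableaux that visit $(4,2,1,0)$ at both levels $9$ and $11$, and between tableaux that visit $(3,2,1,1)$ at both levels. They force
$$(4,2,2,0)<(4,2,1,1)<(3,3,1,1)$$
at level $10$. So the level by level order has $\fs<\ft$, and it is strictly larger than $\le_B$. No choice of orders on the $\La_k$ turns dominance order into the optimal order.
\end{example}

\subsection{A tower without dominance triangularity}
Let $A_0=\Z$ and $A_1=A_2=\Z\mathfrak S_2$, with $\mathfrak S_2=\{1,s\}$. For $n\ge3$ let $A_n=M_2(\Z)$, with transposition as involution and with $s$ embedded as a permutation matrix. Give $A_1$ the cellular basis $\{1+s,1\}$, so that $\mathrm{triv}>\mathrm{sgn}$ in $\La_1$. Give $A_2$ the cellular basis $\{1-s,1\}$, so that $\mathrm{sgn}>\mathrm{triv}$ in $\La_2$. Both cell modules of $A_2$ induce to the cell module $\Z^2$ of $A_3$. The regular module $\Z\mathfrak S_2\cong\Z^2$ has a cell filtration in either order. Hence Assumption \ref{ass} holds.

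The elements $L_1=L_2=s$ and $L_k=1$ for $k\ge3$ form a separating multiplicative JM family. The two paths for $\Z^2$ are incomparable in dominance order, but $\Z^2$ has no basis of eigenvectors for $s$. So dominance order is not triangular here. Under the hypotheses of \cite[Proposition 3.6]{GG} alone, the reverse lexicographic order cannot be replaced by dominance order.

\end{document}
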